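\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Sing}{\operatorname{SS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
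\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Etingof conjecture for affine quivers]{A short proof of Etingof conjecture for quantized affine quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem on the characteristic cycles of finite dimensional representations of quantized quiver varieties, for quivers of affine type with arbitrary dimension vector, framing and parameter. We work with equivariant modules over a Weyl algebra. The analysis of wall-crossing functors in the earlier proofs is replaced by an eigenvalue argument and a computation of Euler characteristics on Grassmannians.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Quiver varieties and their quantizations}
The subject of this paper is the counting conjecture of Bezrukavnikov and Losev, \cite{BL}, which generalizes a conjecture of Etingof, \cite{E}. We first fix the notation needed to state it.

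Let $Q=(Q_0,Q_1,t,h)$ be a quiver of affine type $A,D$ or $E$, without loops. We write $\g(Q)$ for its Kac-Moody algebra, $W(Q)$ for the Weyl group, $\alpha^i$ for the simple roots and $\delta$ for the indivisible positive imaginary root. The root lattice is identified with $\Z^{Q_0}$. It carries the Cartan form $(\cdot,\cdot)$, while $\lambda\cdot\gamma$ means $\sum_i\lambda_i\gamma_i$.

Fix a framing $w\in\Z_{\geqslant 0}^{Q_0}$. For $v\in\Z_{\geqslant0}^{Q_0}$, take spaces $V_i,W_i$ of dimensions $v_i,w_i$ and put
$$R=R(v):=\bigoplus_{a\in Q_1}\Hom(V_{t(a)},V_{h(a)})\oplus\bigoplus_{i\in Q_0}\Hom(V_i,W_i),\qquad G:=\prod_{i\in Q_0}\GL(V_i).$$
Let $\mu:T^*R\to\g^*$ be the moment map, where $\g=\operatorname{Lie}G$. A generic $\theta\in\Z^{Q_0}$ gives the smooth quiver variety $\M^\theta(v)=\mu^{-1}(0)^{\theta-ss}/G$, whose affinization morphism is denoted by $\rho$. When nonempty, it has dimension $2d(v)$, where
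$$d(v):=\dim R-\dim G=w\cdot v-\tfrac12(v,v).$$
For $\lambda\in\C^{Q_0}$, the quantum Hamiltonian reduction of the algebra $D(R)$ of differential operators along $z\mapsto z_R-\langle\lambda,z\rangle$, $z\in\g$, is a sheaf $\A^\theta_\lambda(v)$ quantizing $\M^\theta(v)$. Let $\A_\lambda^\theta(v)\operatorname{-mod}_{\rho^{-1}(0)}$ be the category of its coherent modules supported on $\rho^{-1}(0)$.

\subsection{Counting theorem}
Put $\omega:=\sum_iw_i\omega^i$, where the $\omega^i$ are the fundamental weights, and $\nu:=\omega-\sum_iv_i\alpha^i$. Let $L_\omega$ be the irreducible $\g(Q)$-module of highest weight $\omega$. Nakajima identified the middle homology of $\M^\theta(v)$ with the weight space $L_\omega[\nu]$. So characteristic cycles define a map from the complexified Grothendieck group,
$$\CC_\lambda:K_0(\A_\lambda^\theta(v)\operatorname{-mod}_{\rho^{-1}(0)})\to L_\omega[\nu].$$

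Call a root $\beta$ {\it integral} if it is real and $\lambda\cdot\beta\in\Z$. Let $\a\subset\g(Q)$ be the subalgebra generated by the Cartan subalgebra and the integral root spaces. Let $L_\omega^\a$ be the $\a$-submodule of $L_\omega$ generated by the weight spaces of {\it extremal} weights, that is, those in $W(Q)\omega$. We will prove the following result, which is \cite[Theorem 1.5]{L1}.

\begin{Thm}\label{Thm:main}
For all $v,w,\lambda$, the image of $\CC_\lambda$ equals $L_\omega^\a\cap L_\omega[\nu]$.
\end{Thm}

As in \cite{BL,L1}, the statement does not involve $\theta$. Let us recall why. The image only depends on $\lambda$ modulo $\Z^{Q_0}$, so by \cite[Section 5]{BPW} one may assume that $\Gamma(\A_\lambda^\theta(v))$ has finite homological dimension. The source of $\CC_\lambda$ is then the $K_0$ of finite dimensional modules over this algebra, \cite{MN}, and $\CC_\lambda$ is the same map for all generic $\theta$, \cite[Section 1.5]{BL}. Accordingly, we take $\theta=(1,\ldots,1)$ and write $\M(v)$ for $\M^\theta(v)$. One counts finite dimensional irreducibles by combining the theorem with the injectivity of $\CC_\lambda$, due to Baranovsky and Ginzburg, see \cite[Section 1.5]{BL}. We do not use injectivity.

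\subsection{Earlier work}
The inclusion of $L_\omega^\a$ in the image was proved in \cite{BL} for all quivers without loops. The equality was proved there in finite type and in the affine case covering Etingof's conjecture. The general affine case was settled in \cite{L1}, as an application of the representation theory of quantized Gieseker spaces.

The simplest proof known to us is the second proof of Losev, \cite{L2}. It avoids Gieseker spaces but keeps the framework of \cite{BL}. There one compares the homological shift of a finite dimensional module under the wall-crossing functor from $\theta$ to $-\theta$ with its shifts at single walls. Real walls are handled by categorical $\mathfrak{sl}_2$-actions. The wall $\theta\cdot\delta=0$ is handled by a perversity theorem, which rests on localization theorems and restriction functors for Harish-Chandra bimodules.

Our argument uses none of these tools. We lift modules to $D(R)$ and prove two statements.
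\begin{itemize}
\item[(A)] If $d(v)>0$, then for every simple module there is $\theta$ in a Weyl chamber such that the singular support has no $\theta$-semistable point. The reason is that semiinvariant operators act injectively between finite dimensional isotypic components.
\item[(B)] The reflection of a module at a vertex $i$ changes its cycle by the simple reflection $s_i$, up to an error in $e_iL_\omega$. There is no error if $\lambda_i\notin\Z$.
\end{itemize}
By (A), a suitable sequence of reflections kills the cycle of a simple module. By (B), that cycle is then a sum of error terms, and these come from integral roots.

Several ideas are borrowed. Comparing $\theta$ with $-\theta$ and the derivation of the lower bound come from \cite{BL}. The dimension count ending the proof of (A) parallels the lemma on one-point symplectic leaves in \cite[Section 2.3]{L2}. Relating multiplicities to singular supports is familiar for Harish-Chandra modules, see \cite{Ko}. The Hecke functors are due to Zheng and Webster, \cite{Z,W}. The reflections go back to \cite{BGP}; for quiver varieties they are due to Lusztig, Maffei and Nakajima, \cite{Lu2,M,N2}, and they were quantized in \cite{BL}. Statement (B) is a numerical counterpart of the Rickard complexes of \cite{CR} used in \cite{BL}. What we believe to be new is (A), and the observation that (A) and (B) suffice.

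\subsection{Content of the paper}
Section \ref{S_prelim} restates the theorem in terms of $D(R)$-modules and lists the standard facts that we use. Statement (A) is proved in Section \ref{S_supp} and statement (B) in Section \ref{S_refl}. Section \ref{S_proof} deduces Theorem \ref{Thm:main}.

\section{Preliminaries}\label{S_prelim}
In Subsection \ref{SS_stab} we recall facts about stability and about $L_\omega$. Subsection \ref{SS_adm} introduces the modules we work with. Subsection \ref{SS_fun} recalls how to compute with their cycles.

\subsection{Stability conditions}\label{SS_stab}
Let $Q^w$ be the quiver obtained from $Q$ by adding a vertex $\infty$ and $w_i$ arrows $i\to\infty$. A point $x\in T^*R$ is a representation of the double of $Q^w$ of dimension $(v,1)$. Extend $\theta\in\R^{Q_0}$ by $\theta_\infty=-\theta\cdot v$. Then $x$ is {\it $\theta$-semistable} if $\theta\cdot\dim S\leqslant0$ for all subrepresentations $S$. By \cite{Ki}, for integral $\theta$ this means that some semiinvariant, of weight a positive multiple of $\theta$, does not vanish at $x$. Moreover, the closed orbits in the semistable locus are those of direct sums of $\theta$-stable representations.

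If all $\theta_i$ are positive, then $x$ is $\theta$-semistable if and only if it has no nonzero subrepresentation $S$ with $S_\infty=0$. Such points will be called {\it stable}.

Let $\N\subset\mu^{-1}(0)$ be the set where all homogeneous $G$-invariants of positive degree vanish. This is Lusztig's nilpotent variety for $Q^w$, and it is lagrangian, \cite[Section 12]{Lu1}. Its stable part is the preimage of $\rho^{-1}(0)\subset\M(v)$. The components of $\rho^{-1}(0)$ form a basis of $L_\omega[\nu]$. Up to a sign depending on $i$ and $v$, the Chevalley generator $f_i$ acts by convolution with the Hecke correspondence, the smooth variety of pairs $x\subset x^+$ in $\M(v)\times\M(v+\alpha^i)$, see \cite[Sections 5, 10]{N1}.

The module $L_\omega$ has a positive definite Hermitian form $\langle\cdot,\cdot\rangle$ for which the weight spaces are orthogonal and $e_i$ is adjoint to $f_i$, \cite[Theorem 11.7]{Kac}. The lifts $\dot s_i:=\exp(f_i)\exp(-e_i)\exp(f_i)$ of the simple reflections are unitary. We have $2d(v)=(\omega,\omega)-(\nu,\nu)$, so a weight $\nu$ of $L_\omega$ is extremal if and only if $d(v)=0$, \cite[Proposition 11.4]{Kac}. The group $W(Q)$ acts on parameters by $(\sigma\lambda)\cdot\gamma=\lambda\cdot\sigma^{-1}\gamma$.

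\subsection{Admissible modules}\label{SS_adm}
A $D(R)$-module is {\it $(G,\lambda)$-equivariant} if it has a compatible rational $G$-action with differential $z\mapsto z_R-\langle\lambda,z\rangle$. Twisting by characters of $G$ shows that only the class of $\lambda$ modulo $\Z^{Q_0}$ matters. Reversing an arrow of $Q^w$ does not change $T^*R$ or $D(R)$, thanks to the Fourier transform, and it preserves this class. So we may choose the orientation freely.

We give $D(R)$ the Bernstein filtration, in which coordinates and partial derivatives have degree $1$. A finitely generated equivariant module $M$ then has a singular support $\Sing(M)\subset\mu^{-1}(0)$ and a characteristic cycle $\CC(M)$.

\begin{Lem}\label{Lem:adm}
For a finitely generated $(G,\lambda)$-equivariant module $M$, the following conditions are equivalent.
\begin{enumerate}
\item All $G$-isotypic components of $M$ are finite dimensional.
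\item $M$ is generated by a finite dimensional $D(R)^G$-stable subspace.
\item $\Sing(M)\subset\N$.
\end{enumerate}
\end{Lem}
\begin{proof}
Clearly (1) implies (2). Under (2), any $a\in D(R)^G$ satisfies a monic polynomial equation on the generating subspace. If $a$ has positive degree, a power of its symbol therefore kills $\gr M$, which gives (3). Finally, the isotypic components of $\gr M$ are finitely generated over $\C[T^*R]^G$. Under (3) they are killed by an ideal of finite codimension, which gives (1).
\end{proof}

We call such modules {\it admissible}, and denote their category by $\Cat_\lambda(v)$. By (3) they are holonomic, hence of finite length.

For any orientation, the Euler operator of $R$ is $G$-invariant, so it acts locally finitely on an admissible $M$. Hence $M$ can be graded compatibly with the grading of $D(R)$ by this operator. If $\operatorname{F}_pM$ is a graded good filtration for the order of differential operators, then $\sum_{2p+e\leqslant m}(\operatorname{F}_pM)_e$ is a good Bernstein filtration with the same associated graded module. Thus $\CC(M)$ is also the usual characteristic cycle of the $D$-module $M$, for every orientation.

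Discarding the unstable components of $\CC(M)$ and dividing by $G$, we get a vector $c(M)\in L_\omega[\nu]$. Let $\I_\lambda\subset L_\omega$ be the span of the $c(M)$ for all $v$ and all $M\in\Cat_\lambda(v)$.

\begin{Lem}\label{Lem:lift}
The image of $\CC_\lambda$ is $\I_\lambda\cap L_\omega[\nu]$.
\end{Lem}
\begin{proof}
Hamiltonian reduction is an exact, essentially surjective functor from finitely generated $(G,\lambda)$-equivariant modules to coherent $\A_\lambda^\theta(v)$-modules. On associated graded modules it is the restriction to the stable locus followed by descent to $\M(v)$, see \cite[Section 5]{BPW}, \cite[Section 2]{BL}. So it is enough to show that, if the reduction of $M$ is supported on $\rho^{-1}(0)$, then $M$ has an admissible submodule with the same reduction.

Let $\mathcal G$ be the sheaf on $\M(v)$ defined by $\gr M$. For $m$ large and divisible, the semiinvariants $(\gr M)^{G,m\theta}$ are the global sections of $\mathcal G(m)$, and they generate this sheaf. Since $\rho^{-1}(0)$ is projective, $M^{G,m\theta}$ is finite dimensional. It generates a submodule $M'$, which is admissible by Lemma \ref{Lem:adm}. The sheaf defined by $\gr(M/M')$, twisted by $\mathcal O(m)$, is generated by the image of $(\gr M)^{G,m\theta}$. That image is zero, so $M/M'$ has zero reduction.
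\end{proof}

\subsection{Constructible functions}\label{SS_fun}
Integrals below are taken with respect to the Euler characteristic $\chi$. Signs written as $\pm$ depend only on the dimensions of the spaces involved. We use three standard facts.
\begin{itemize}
\item[(F1)] On a smooth variety $Y$, there is an isomorphism $\CC$ from constructible functions to conical lagrangian cycles in $T^*Y$. For a holonomic $D$-module $N$, let $\phi_N(y)$ be the Euler characteristic of the stalk at $y$ of its analytic de Rham complex. Then $\CC(\phi_N)=\pm\CC(N)$. Up to sign, $N\mapsto\phi_N$ commutes with smooth pull-backs and takes proper push-forwards to integration along fibers. See \cite[Chapter IX]{KS}, \cite[Chapter 4]{HTT}.
\item[(F2)] Let $Z\subset Y\times Y'$ be a smooth closed subvariety whose projections $p,q$ are smooth and proper. Let $\pi,\pi'$ be the projections of its conormal bundle to $T^*Y,T^*Y'$, one of them twisted by $-1$. Then $\CC(q_*p^*\phi)=\pm\pi'_*\pi^!\CC(\phi)$. For holonomic $N$, the cohomology modules of $q_*p^*N$ have singular support in $\pi'(\pi^{-1}\Sing(N))$. See \cite[Sections 5.4, 9.4]{KS}.
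\item[(F3)] Let $\mathbb V$ be a vector space and let $\phi$ be a constructible function on $Y\times\mathbb V$ invariant under the dilations of $\mathbb V$. Its Fourier-Sato transform is the function on $Y\times\mathbb V^*$ given by
$$\hat\phi(y,\eta)=\int_{\eta(\xi)=0}\phi(y,\xi)-\int_{\eta(\xi)=1}\phi(y,\xi).$$
Under $T^*\mathbb V\cong T^*\mathbb V^*$ we have $\CC(\hat\phi)=\pm\CC(\phi)$. See \cite[Section 7, Corollaire 7.25]{Br} and also \cite[Exercise IX.7]{KS}.
\end{itemize}

\section{Supports of simple modules}\label{S_supp}
In this section we prove statement (A). Subsection \ref{SS_opp} shows that a simple module can rarely be semistable for two opposite stability conditions. Subsection \ref{SS_aff} applies this to the hyperplane $\theta\cdot\delta=0$.

For $M\in\Cat_\lambda(v)$, let $C(M)$ be the set of $\theta\in\R^{Q_0}$ such that $\Sing(M)$ contains a $\theta$-semistable point. The conditions $\theta$ for which a given point is semistable form a closed cone, determined by the dimension vectors of its subrepresentations. Only finitely many cones arise in this way, so $C(M)$ is closed.

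\subsection{Opposite stability conditions}\label{SS_opp}
Let $M$ be a simple object of $\Cat_\lambda(v)$ and put $\Lambda:=\Sing(M)$. As $G$ is connected, $M$ is simple over $D(R)$. We start with a well-known observation.

\begin{Lem}\label{Lem:inj}
If the symbol of $a\in D(R)$ does not vanish identically on $\Lambda$, then $a$ acts injectively on $M$.
\end{Lem}
\begin{proof}
If $am=0$ with $m\neq0$, then $M$ is a quotient of $D(R)/D(R)a$. So the symbol of $a$ vanishes on $\Lambda$.
\end{proof}

\begin{Prop}\label{Prop:opp}
Let $\theta\in\Z^{Q_0}$ be such that $(\gamma,\gamma)=0$ for every dimension vector $\gamma\leqslant v$ with $\theta\cdot\gamma=0$. If both $\theta$ and $-\theta$ lie in $C(M)$, then $d(v)=0$.
\end{Prop}
\begin{proof}
After rescaling $\theta$, we can find homogeneous semiinvariants $f,f^-\in\C[T^*R]$ of weights $\theta,-\theta$, neither of which vanishes identically on $\Lambda$. Let $U\subset T^*R$ be the affine open set where $f\neq0$.

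{\it Step 1}. We claim that every function in $\C[U]^G$ is constant on $\Lambda\cap U$. It is enough to consider $g/f^m$, where $g$ is a nonzero homogeneous semiinvariant of weight $m\theta$. Lift $f^m,(f^-)^m,g$ to semiinvariants $a,a^-,b\in D(R)$. Take a nonzero isotypic component $M_1\subset M$, and let $M_2$ be the isotypic component containing $aM_1$. We get linear maps
$$a,b:M_1\to M_2,\qquad a^-:M_2\to M_1.$$
The spaces are finite dimensional, and $a,a^-$ are injective by Lemma \ref{Lem:inj}. So $a:M_1\to M_2$ is invertible. If $\kappa$ is an eigenvalue of $a^{-1}b$, then $b-\kappa a$ is not injective.

Apply Lemma \ref{Lem:inj} to $b-\kappa a$. If $\kappa=0$ or $\deg g>\deg f^m$, it shows that $g$ vanishes on $\Lambda$. If the degrees are equal, it shows that $g-\kappa f^m$ vanishes on $\Lambda$. In the remaining case the symbol would be $-\kappa f^m$ with $\kappa\ne0$, which is impossible. The claim follows.

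{\it Step 2}. The set $\Lambda\cap U$ is nonempty, closed in $U$ and $G$-stable. So it contains an orbit $Gx$ that is closed in $U$. Let $H$ be the stabilizer of $x$, a reductive group, and let $\Omega$ be the symplectic form of $T^*R$. The subspace $O:=\g x$ is isotropic because $\mu(x)=0$. We claim that the symplectic vector space $(O^\perp/O)^H$ is zero.

Let $J\subset\C[U]$ be the ideal of $Gx$. The map $J^G\to(J/J^2)^G$ is onto, and its target is the space of $H$-fixed covectors at $x$ that vanish on $O$. So for any $u\in(O^\perp)^H$ there is $g_u\in J^G$ whose differential at $x$ is $\Omega(u,\cdot)$. By Step 1, $g_u$ vanishes on $\Lambda\cap U$. Since $\Lambda$ is lagrangian, the bracket of two such functions also vanishes there. Hence $\Omega(u,u')=\pm\{g_u,g_{u'}\}(x)=0$ for all $u,u'\in(O^\perp)^H$, as claimed.

{\it Step 3}. The orbit of $x$ is closed in the $\theta$-semistable locus. So
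$$x=x^0\oplus(x^1)^{\oplus n_1}\oplus\ldots\oplus(x^\ell)^{\oplus n_\ell}$$
with pairwise distinct $\theta$-stable summands. Here $x^0$ has dimension $(v^0,1)$, while $x^j$ for $j>0$ has dimension $(v^j,0)$ with $\theta\cdot v^j=0$. In particular $(v^j,v^j)=0$ for $j>0$.

We have $H=\prod_{j=1}^\ell\GL_{n_j}$. The spaces $R^H$ and $\g^H$ are the sums of the corresponding spaces for $v^0$ with framing $w$ and for $v^1,\ldots,v^\ell$ with zero framing. Also $\dim O^H=\dim\g^H-\ell$. Therefore
$$0=\tfrac12\dim(O^\perp/O)^H=\dim R^H-\dim O^H=d(v^0)+\sum_{j=1}^\ell\bigl(1-\tfrac12(v^j,v^j)\bigr)=d(v^0)+\ell.$$
The orbit of $x^0$ in $T^*R(v^0)$ is free and isotropic, so $d(v^0)\geqslant0$. Thus $\ell=0$ and $d(v)=d(v^0)=0$.
\end{proof}

\subsection{Affine case}\label{SS_aff}
This is the only place where the type of $Q$ matters.

\begin{Cor}\label{Cor:kill}
Let $M\in\Cat_\lambda(v)$ be simple and let $d(v)>0$. Then there are $\sigma\in W(Q)$ and $\theta\in\R_{>0}^{Q_0}$ with $\sigma\theta\notin C(M)$.
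\end{Cor}
\begin{proof}
The union of the chambers $\sigma\R_{>0}^{Q_0}$ is dense in the half-space $\theta\cdot\delta\geqslant0$, \cite[Proposition 5.8]{Kac}. If the corollary fails, then the closed set $C(M)$ contains the hyperplane $\theta\cdot\delta=0$. Choose an integral $\theta$ in this hyperplane that is not orthogonal to any dimension vector $\gamma\leqslant v$ outside $\Z\delta$. Proposition \ref{Prop:opp} applies to $\theta$ and gives $d(v)=0$.
\end{proof}

\section{Reflections}\label{S_refl}
In this section we fix a vertex $i$ and prove statement (B). Subsection \ref{SS_vertex} reduces by the group $\GL(V_i)$, which leads to Grassmannians. In Subsection \ref{SS_Hecke} we compute $e_i,f_i$ in terms of functions on them. The reflection of a module is studied in Subsection \ref{SS_reflect}.

\subsection{Reduction at one vertex}\label{SS_vertex}
Orient $Q$ so that $i$ is a source. Put
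$$\tilde V:=W_i\oplus\bigoplus_{t(a)=i}V_{h(a)},\qquad n:=\dim\tilde V,\qquad k:=v_i,$$
so that $(\nu,\alpha^i)=n-2k$. We will vary $k$ and keep the other $v_j$ fixed. Write $R=\ul R\oplus\Hom(V_i,\tilde V)$ and $G=\ul G\times\GL(V_i)$. A point of $T^*R$ is a triple $(\ul x,\xi,\eta)$ with $\ul x\in T^*\ul R$, $\xi:V_i\to\tilde V$ and $\eta:\tilde V\to V_i$. For a stable point, $\xi$ is injective.

The open set $R^\circ\subset R$ where $\xi$ is injective is a principal $\GL(V_i)$-bundle over $Y_k:=\ul R\times\Gr(k,\tilde V)$. Setting $B=\im\xi$ and $A=\xi\eta$, we identify the Hamiltonian reduction of $T^*R^\circ$ by $\GL(V_i)$ with
$$T^*Y_k=\{(\ul x,B,A)\mid \im A\subset B\subset\ker A\}.$$
This variety is projective over $X:=T^*\ul R\times\End(\tilde V)$, which does not depend on $k$. The moment map $\ul\mu$ for $\ul G$ factors through $X$. The following two conditions on a point of $\mu^{-1}(0)$ with injective $\xi$ also depend only on its image in $X$.

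{\it Nilpotency}. The functions on $X$ generate $\C[T^*R]^{\GL(V_i)}$. So the point lies in $\N$ if and only if its image lies in the null cone $X^{nil}$ of $\ul G$.

{\it Stability}. The point is unstable if and only if there are subspaces $S_j\subset V_j$, $j\neq i$, not all zero, that are preserved by $\ul x$, are killed by the maps to $W_j$, and span an $A$-stable subspace $\tilde S=\bigoplus_{t(a)=i}S_{h(a)}$ of $\tilde V$. Indeed, one can then take $S_i=\eta\tilde S$. Let $X^{st}\subset X$ be the locus with no such subspaces. If $z\in\operatorname{Lie}\ul G$ fixes a point of $X^{st}$, then $z=0$, as one sees by taking $S_j=\im z_j$.

\begin{Lem}\label{Lem:ext}
Let $N$ be a coherent $(G,\lambda)$-equivariant $D$-module on $R^\circ$ with singular support in $\N$. Then $\Gamma(R^\circ,N)$ is an admissible module that restricts to $N$.
\end{Lem}
\begin{proof}
The module $N$ is holonomic, so its direct image $\Gamma(R^\circ,N)$ is finitely generated. Choose a $G$-stable good filtration on $N$. Each $\GL(V_i)$-multiplicity space of $\Gamma(\gr N)$ is the space of sections of a $\ul G$-equivariant coherent sheaf on $T^*Y_k$ supported over $X^{nil}$. It is therefore a finitely generated $\C[X]$-module supported on $X^{nil}$, and so has finite $\ul G$-multiplicities. It remains to note that $\gr\Gamma(N)\subset\Gamma(\gr N)$.
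\end{proof}

\subsection{Hecke operators}\label{SS_Hecke}
Let $\F_k$ be the space of $\ul G$-invariant constructible functions on $Y_k$, and put $\F:=\bigoplus_{k=0}^n\F_k$. We omit the coordinate in $\ul R$ from the notation. Define $E:\F_k\to\F_{k-1}$ and $F:\F_k\to\F_{k+1}$ by
$$E\phi(K)=\int_{B\supset K}\phi(B),\qquad F\phi(K)=\int_{B\subset K}\phi(B).$$
The off-diagonal terms of $EF$ and $FE$ agree, and $[E,F]=(n-k)-k$ on $\F_k$. So $\F$ is an $\mathfrak{sl}_2$-module with bounded weights, hence a direct sum of finite dimensional irreducibles. The divided powers $E^{(b)},F^{(b)}$ are given by the same integrals with codimension $b$.

Let $\F^{nil}\subset\F$ consist of the functions whose cycles lie over $X^{nil}$. The cycle of an invariant function lies in $\ul\mu^{-1}(0)$. Taking its stable part modulo $\ul G$, we get a map $c:\F^{nil}\to L_\omega$. The next lemma is a version of known results, see \cite{W,FL}.

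\begin{Lem}\label{Lem:Hecke}
The subspace $\F^{nil}$ is stable under $E,F$. After multiplying $c$ by a sign on each $\F_k$, we have $cE=e_ic$ and $cF=f_ic$.
\end{Lem}
\begin{proof}
The operators $E,F$ come from the incidence variety $Z\subset Y_k\times Y_{k+1}$. Its twisted conormal bundle is
$$\mathcal Z=\{(\ul x,B\subset B^+,A)\mid\im A\subset B,\ B^+\subset\ker A\}.$$
The two maps $\mathcal Z\to X$ coincide, so the first claim follows from (F2).

Now restrict everything to $X^{st}$. The map $\ul\mu$ is a submersion on $T^*Y_k$ and $T^*Y_{k+1}$, because the action is infinitesimally free. It is also a submersion on $\mathcal Z$. Indeed, suppose that the differential of $\langle\ul\mu,z\rangle|_{\mathcal Z}$ vanishes at $(y,y^+)$. As $\mathcal Z$ is lagrangian, the vector $(zy,0)$ is tangent to $\mathcal Z$. Then $z$ fixes the common image of $y,y^+$ in $X^{st}$, so $z=0$.

Hence the convolution in (F2) can be computed inside the zero fibers of $\ul\mu$. The quotients of these fibers by the free action of $\ul G$ are $\M(v)$, $\M(v+\alpha^i)$ and the Hecke correspondence. So $cF=\pm f_ic$ on each $\F_k$, and we can remove the signs by rescaling $c$. Finally, a weight-preserving map of $\mathfrak{sl}_2$-modules with bounded weights that commutes with the lowering operator also commutes with the raising operator.
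\end{proof}

For $M\in\Cat_\lambda(v)$, the function $\phi_M$ is $G$-invariant. So there are $\phi_r\in\F_r$, $r\leqslant k$, such that
\begin{equation}\label{eq:phi}
\phi_M(\xi)=\phi_r(\im\xi)\quad\text{whenever }\operatorname{rk}\xi=r.
\end{equation}
By (F1), $\phi_k\in\F^{nil}$ and $c(M)=\pm c(\phi_k)$.

\begin{Cor}\label{Cor:int}
If $\lambda_i\in\Z$, then $\I_\lambda$ is stable under $e_i$ and $f_i$.
\end{Cor}
\begin{proof}
We may assume that $\lambda_i=0$. Then $M|_{R^\circ}$ descends to a $(\ul G,\lambda)$-equivariant $D$-module on $Y_k$. Pull it back to an incidence variety and push it forward to $Y_{k\pm1}$. The resulting cohomology modules are again equivariant, with singular support over $X^{nil}$ by (F2). By Lemma \ref{Lem:ext}, they come from objects of $\Cat_\lambda(v\pm\alpha^i)$. The alternating sum of their functions is $F\phi_k$ or $E\phi_k$, up to sign. Now apply Lemma \ref{Lem:Hecke}.
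\end{proof}

\subsection{Reflection of a module}\label{SS_reflect}
Let $v'$ be obtained from $v$ by replacing $k$ with $n-k$. It corresponds to the weight $s_i\nu$.

\begin{Prop}\label{Prop:refl}
For any $M\in\Cat_\lambda(v)$ there is $\Sigma_iM\in\Cat_{s_i\lambda}(v')$ with the following properties.
\begin{enumerate}
\item If $\theta\in C(\Sigma_iM)$ and $\theta_i>0$, then $s_i\theta\in C(M)$.
\item $c(\Sigma_iM)\in\pm\dot s_ic(M)+e_iL_\omega$.
\item If $\lambda_i\notin\Z$, then $c(\Sigma_iM)=\pm\dot s_ic(M)$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $k>n$, then $c(M)=0$ and we put $\Sigma_iM=0$. So let $k\leqslant n$.

{\it Step 1}. We construct $\Sigma_iM$. Reverse the arrows at $i$, so that $M$ becomes a $D$-module on $\ul R\times\Hom(\tilde V,V_i)$. Pull it back to the product of $\ul R$ with the variety of exact sequences
$$0\to V_i'\xrightarrow{\xi'}\tilde V\xrightarrow{\eta}V_i\to0,\qquad\dim V'_i=n-k.$$
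The determinant $\Delta$ of such a sequence is an invertible function, semiinvariant with character $\det_{\tilde V}\det_{V_i}^{-1}\det_{V'_i}^{-1}$. Tensor the module with the rank one connection $\mathcal O\Delta^{\pm\lambda_i}$, with the sign chosen to cancel the twist for $\GL(V_i)$. The twist for $\GL(V'_i)$ becomes $-\lambda_i$, and $\lambda_j$ increases by $\lambda_i$ times the number of arrows joining $i$ to $j$. So the module descends to an $s_i\lambda$-equivariant $D$-module $N$ on $R(v')^\circ$.

Tensoring with a connection does not change cycles. So $\CC(N)$ and the part of $\CC(M)$ where $\eta$ is surjective are pulled back from the same cycle in $T^*Y_{n-k}$. Points $(\ul x,\xi',\eta')$ and $(\ul x,\xi,\eta)$ correspond to each other when
\begin{equation}\label{eq:LMN}
\im\xi'=\ker\eta,\qquad\xi'\eta'=\xi\eta.
\end{equation}
The second equality holds because both sides are the moment map for $\GL(\tilde V)$. Thus corresponding points have the same image in $X$, and $\Sing(N)$ is nilpotent. We put $\Sigma_iM:=\Gamma(R(v')^\circ,N)$, which is admissible by Lemma \ref{Lem:ext}.

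{\it Step 2}. We prove (1). Let $x'\in\Sing(\Sigma_iM)$ be $\theta$-semistable. As $\theta_i>0$, the map $\xi'$ is injective, so $x'$ corresponds to some $x\in\Sing(M)$ via (\ref{eq:LMN}). Let $S$ be a subrepresentation of $x$, and let $\tilde S\subset\tilde V$ be the subspace it defines (which contains $W_i$ if $S_\infty\neq0$). Replacing $S_i$ with $\tilde S\cap\ker\eta$, we get a subrepresentation $S'$ of $x'$. We have $\dim S'_i\geqslant\dim\tilde S-\dim S_i$. In other words, $\dim S'-s_i(\dim S)\in\Z_{\geqslant0}\alpha^i$, where $s_i$ is the reflection for $Q^w$. Hence
$$(s_i\theta)\cdot\dim S=\theta\cdot s_i(\dim S)\leqslant\theta\cdot\dim S'\leqslant0,$$
and $x$ is $s_i\theta$-semistable.

{\it Step 3}. For surjective $\eta$, we have $\hat\phi_M(\eta)=\psi(\ker\eta)$ for some $\psi\in\F_{n-k}$. By (F3) and Step 1, $\psi\in\F^{nil}$ and $c(\Sigma_iM)=\pm c(\psi)$. We claim that, in the notation of (\ref{eq:phi}),
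\begin{equation}\label{eq:Fourier}
\psi=\sum_{r=0}^k\psi_r,\qquad\text{where }\ \psi_r(K):=(-1)^r\int_{B\in\Gr(r,\tilde V),\ B\cap K=0}\phi_r(B).
\end{equation}

Fix $\eta$ with kernel $K$, and $B\in\Gr(r,\tilde V)$. The coefficient of $\phi_r(B)$ in $\hat\phi_M(\eta)$ is $\chi(P_0)-\chi(P_1)$, where $P_\epsilon$ is the variety of surjections $\xi:V_i\to B$ with $\tr(\eta\xi)=\epsilon$.

Suppose that $B\cap K\neq0$. Let $\C^\times$ act on $B$ by scaling $B\cap K$ and fixing a complement. This gives a free action on $P_0$ and $P_1$, so the coefficient is zero.

Suppose that $B\cap K=0$. Use $\eta$ to identify $B$ with a coordinate subspace of $V_i$. The diagonal torus of $\GL(V_i)$ acts on $P_\epsilon$ by conjugation, with fixed locus $\{y\in(\C^\times)^r\mid\sum y_j=\epsilon\}$. For $r>0$, this locus has Euler characteristic $0$ if $\epsilon=0$, by scaling. It has Euler characteristic $(-1)^{r-1}$ if $\epsilon=1$, being the complement of $r$ generic hyperplanes in $\C^{r-1}$. So the coefficient is $(-1)^r$, which is also true for $r=0$. This proves (\ref{eq:Fourier}).

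{\it Step 4}. We prove (2). Put $\dot s:=\exp(F)\exp(-E)\exp(F)$. Apply the identity $\dot s\exp(-F)=\exp(F)\exp(-E)$ to $\phi_k$ and take the component in $\F_{n-k}$. We get
$$\dot s\phi_k=\sum_j(-1)^{k-j}F^{(n-k-j)}E^{(k-j)}\phi_k.$$
The value of $F^{(n-k-j)}E^{(k-j)}\phi_k$ at $K$ is $\int_B\chi(\Gr(j,B\cap K))\phi_k(B)$. The sum $\sum_j(-1)^j\chi(\Gr(j,B\cap K))$ is $1$ if $B\cap K=0$, and is $0$ otherwise. Hence $\psi_k=\dot s\phi_k$.

Now let $r<k$. The complements $K'$ to $B$ that contain $K$ form an affine space if $B\cap K=0$, and do not exist otherwise. So
$$(-1)^r\psi_r(K)=\int_{K'\in\Gr(n-r,\tilde V),\ K'\supset K}\ \int_{B\oplus K'=\tilde V}\phi_r(B),$$
which shows that $\psi_r\in E^{(k-r)}\F$.

Therefore $\psi-\dot s\phi_k$ lies in $\F^{nil}\cap E\F$. This intersection equals $E\F^{nil}$, because $\F^{nil}$ is a direct summand of the $\mathfrak{sl}_2$-module $\F$. Applying $c$ and Lemma \ref{Lem:Hecke}, we get (2).

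{\it Step 5}. We prove (3). A point of $R$ with $\operatorname{rk}\xi<k$ is fixed by the subgroup $\C^\times\subset\GL(V_i)$ that scales a line in $\ker\xi$ and fixes a complement. By equivariance, the pull-back of $M$ under the action map $\C^\times\times R\to R$ is $\mathcal Oy^{\pm\lambda_i}\boxtimes M$, where $y$ is the coordinate on $\C^\times$. Pass to de Rham complexes and restrict to the product of $\C^\times$ with our fixed point. The left hand side becomes constant. The right hand side becomes the stalk at that point, tensored with a local system of monodromy $\exp(\pm2\pi\sqrt{-1}\lambda_i)\neq1$. So the stalk is zero. Thus $\phi_r=0$ for $r<k$, and $\psi=\dot s\phi_k$.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{S_proof}
By Lemma \ref{Lem:lift}, we need to show that $\I_\lambda=L_\omega^\a$. We prove the two inclusions in turn.

\subsection{Lower bound}
We have $\dot s_i\I_\lambda\subset\I_{s_i\lambda}$ for all $i$ and $\lambda$. For $\lambda_i\notin\Z$, this is (3) of Proposition \ref{Prop:refl}. For $\lambda_i\in\Z$, it follows from Corollary \ref{Cor:int}, since then $s_i\lambda\equiv\lambda$ modulo $\Z^{Q_0}$. As $\dot s_i^2$ acts by a sign on each weight space, these inclusions are equalities. Hence $\dot\sigma\I_\lambda=\I_{\sigma\lambda}$ for any product $\dot\sigma$ of the $\dot s_i$, with image $\sigma\in W(Q)$.

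Every $\I_\lambda$ contains $L_\omega[\omega]$, which corresponds to $v=0$. So every $\I_\lambda$ contains all extremal weight spaces.

Let $\beta$ be an integral root, and write $\beta=\sigma^{-1}\alpha^i$. Then $(\sigma\lambda)_i=\lambda\cdot\beta\in\Z$, so $\I_{\sigma\lambda}$ is stable under $e_i$ by Corollary \ref{Cor:int}. It follows that $\I_\lambda$ is stable under $\g(Q)_\beta$. Thus $\I_\lambda$ is an $\a$-submodule containing $L_\omega^\a$.

\subsection{Upper bound}
\begin{Prop}\label{Prop:orth}
Suppose that $\nu$ is not extremal and that $u\in L_\omega[\nu]$ is killed by $\g(Q)_\beta$ for all positive integral roots $\beta$. Then $u$ is orthogonal to $\I_\lambda$.
\end{Prop}
\begin{proof}
We may assume that $u\neq0$, so that $d(v)>0$. It is enough to show that $\langle c(M),u\rangle=0$ for a simple $M\in\Cat_\lambda(v)$. Take $\sigma$ and $\theta$ as in Corollary \ref{Cor:kill}, and choose a reduced expression $\sigma=s_{i_1}\cdots s_{i_\ell}$. Put $M_0:=M$, $u_0:=u$ and
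$$M_j:=\Sigma_{i_j}M_{j-1},\qquad u_j:=\dot s_{i_j}u_{j-1},\qquad\theta^j:=s_{i_{j+1}}\cdots s_{i_\ell}\theta.$$

Since the expression is reduced, $\theta^j\cdot\alpha^{i_j}=\theta\cdot(s_{i_\ell}\cdots s_{i_{j+1}}\alpha^{i_j})>0$. We know that $\theta^0\notin C(M_0)$. By (1) of Proposition \ref{Prop:refl} and induction, $\theta^j\notin C(M_j)$ for all $j$. For $j=\ell$, this says that $\Sing(M_\ell)$ has no stable points. So $c(M_\ell)=0$.

It remains to check that
\begin{equation}\label{eq:pair}
\langle c(M_j),u_j\rangle=\pm\langle c(M_{j-1}),u_{j-1}\rangle
\end{equation}
for every $j$. The parameter of $M_{j-1}$ at the vertex $i_j$ is $\lambda\cdot\beta_j$, where $\beta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha^{i_j}$ is a positive real root. If $\beta_j$ is not integral, then (\ref{eq:pair}) follows from (3) of Proposition \ref{Prop:refl}, because $\dot s_{i_j}$ is unitary. If $\beta_j$ is integral, then $\g(Q)_{\beta_j}u=0$. This gives $e_{i_j}u_{j-1}=0$, and hence $f_{i_j}u_j=0$. So $u_j$ is orthogonal to $e_{i_j}L_\omega$, and (\ref{eq:pair}) follows from (2) of the same proposition.
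\end{proof}

Let $\I'$ be the orthogonal complement of $L_\omega^\a$ in $\I_\lambda$. The set of integral roots is stable under $\beta\mapsto-\beta$, so $\I'$ is an $\a$-submodule. It has no extremal weights. Suppose that $\I'\neq0$, and take a nonzero weight vector $u\in\I'$ with $\sum_iv_i$ minimal. It is killed by all positive integral root spaces. Proposition \ref{Prop:orth} then gives $\langle u,u\rangle=0$, a contradiction. So $\I_\lambda=L_\omega^\a$, and Theorem \ref{Thm:main} is proved.

\begin{Rem}
The same proof covers quivers of finite type, the case treated in \cite{BL}. There the Weyl chambers are dense in $\R^{Q_0}$. In the proof of Corollary \ref{Cor:kill}, one takes any integral $\theta$ that is not orthogonal to a nonzero dimension vector $\gamma\leqslant v$. For wild quivers the proof of that corollary does not apply, and we make no claim about them.
\end{Rem}

\begin{thebibliography}{99}
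\bibitem[BGP]{BGP} I. Bernstein, I. Gelfand, V. Ponomarev, {\it Coxeter functors and Gabriel's theorem}. Russian Math. Surveys 28 (1973), no. 2, 17--32.
\bibitem[BL]{BL} R. Bezrukavnikov, I. Losev, {\it Etingof's conjecture for quantized quiver varieties}. Invent. Math. 223 (2021), 1097--1226.
\bibitem[BPW]{BPW} T. Braden, N. Proudfoot, B. Webster, {\it Quantizations of conical symplectic resolutions I: local and global structure}. Ast\'erisque 384 (2016), 1--73.
\bibitem[Br]{Br} J.-L. Brylinski, {\it Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}. Ast\'erisque 140--141 (1986), 3--134.
\bibitem[CR]{CR} J. Chuang, R. Rouquier, {\it Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}. Ann. of Math. 167 (2008), 245--298.
\bibitem[E]{E} P. Etingof, {\it Symplectic reflection algebras and affine Lie algebras}. Mosc. Math. J. 12 (2012), 543--565.
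\bibitem[FL]{FL} J. Fang, Y. Lan, {\it Lusztig sheaves, characteristic cycles and the Borel-Moore homology of Nakajima's quiver varieties}. arXiv:2501.12047.
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, {\it $D$-modules, perverse sheaves, and representation theory}. Progr. Math. 236, Birkh\"auser, 2008.
\bibitem[Kac]{Kac} V. Kac, {\it Infinite dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\it Sheaves on manifolds}. Grundlehren Math. Wiss. 292, Springer, 1990.
\bibitem[Ki]{Ki} A. King, {\it Moduli of representations of finite dimensional algebras}. Quart. J. Math. Oxford 45 (1994), 515--530.
\bibitem[Ko]{Ko} T. Kobayashi, {\it Admissible restrictions of irreducible representations of reductive Lie groups: symplectic geometry and discrete decomposability}. arXiv:1907.12964.
\bibitem[L1]{L1} I. Losev, {\it Etingof conjecture for quantized quiver varieties II: affine quivers}. arXiv:1405.4998, version of May 2014.
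\bibitem[L2]{L2} I. Losev, {\it Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities}. arXiv:1604.06678.
\bibitem[Lu1]{Lu1} G. Lusztig, {\it Quivers, perverse sheaves, and quantized enveloping algebras}. J. Amer. Math. Soc. 4 (1991), 365--421.
\bibitem[Lu2]{Lu2} G. Lusztig, {\it Quiver varieties and Weyl group actions}. Ann. Inst. Fourier 50 (2000), 461--489.
\bibitem[M]{M} A. Maffei, {\it A remark on quiver varieties and Weyl groups}. arXiv:math/0003159.
\bibitem[MN]{MN} K. McGerty, T. Nevins, {\it Derived equivalence for quantum symplectic resolutions}. Selecta Math. 20 (2014), 675--717.
\bibitem[N1]{N1} H. Nakajima, {\it Quiver varieties and Kac-Moody algebras}. Duke Math. J. 91 (1998), 515--560.
\bibitem[N2]{N2} H. Nakajima, {\it Reflection functors for quiver varieties and Weyl group actions}. Math. Ann. 327 (2003), 671--721.
\bibitem[W]{W} B. Webster, {\it A categorical action on quantized quiver varieties}. arXiv:1208.5957.
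\bibitem[Z]{Z} H. Zheng, {\it Categorification of integrable representations of quantum groups}. Acta Math. Sin. (Engl. Ser.) 30 (2014), 899--932.
\end{thebibliography}
\end{document}
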